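\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\bfo}{\mathrm{bf}_0}
\newcommand{\lbo}{\mathrm{lb}_0}
\newcommand{\rbo}{\mathrm{rb}_0}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\bfa}{\mathrm{bf}}
\newcommand{\sca}{\mathrm{sc}}

\begin{document}
\title[Low energy resolvent and Riesz transform]{Resolvent at low energy and Riesz transform on asymptotically conic manifolds, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\Delta_g+V$ be a Schr\"odinger operator on an asymptotically conic manifold of dimension $n\geq3$, without zero modes or zero-resonances. Guillarmou and Hassell showed that the kernel of $(P+k^2)^{-1}$ is polyhomogeneous on a blown-up space down to $k=0$, and deduced the exact range of $L^p$ boundedness of the Riesz transform. We give a short proof of these results, with somewhat smaller index sets. It needs no operator calculus adapted to the boundary, no triple space and no pushforward theorem. The maximum principle inverts $P+k^2$ uniformly in $k$. The second variable of the kernel is then treated as a parameter, and one matched-asymptotics argument, used twice, gives the expansions at the four faces over $k=0$.
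\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n\geq3$, with interior $M^\circ$, boundary $Y$ and boundary defining function $x$. We consider a metric on $M^\circ$ which has the form
\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}
\]
in a collar of $Y$, with $h(x)$ a smooth family of metrics on $Y$, and a real potential $V\in x^3C^\infty(M)$. Put $P=\Delta_g+V$, with $\Delta_g\geq0$. Throughout we assume that $P$ has no zero mode and no zero-resonance, that is,
\begin{equation}\label{hyp}
Pv=0\ \text{ and }\ v\to0\text{ at infinity}\quad\Longrightarrow\quad v=0.
\end{equation}
As is well known, $P$ has finitely many negative eigenvalues. We fix $k_0>0$ so that none lies in $[-k_0^2,0)$, and write $R(k)=(P+k^2)^{-1}$.

Let $A=(\Delta_{h(0)}+(n-2)^2/4)^{1/2}$, and let $\mc N=\{\nu_0<\nu_1<\dots\}$ be its set of eigenvalues, so that $\nu_0=n/2-1$. Let $\Gamma$ be the additive semigroup generated by $0$, $1$ and the sums $\nu_i+\nu_j$. Its nonzero elements are at least $1$. Define the index sets
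\begin{align*}
\mc E&=\{(0,0)\}\cup\{(\mu,j)\in\Gamma\times\nn;\ j\leq(3\mu-1)/2\},\\
\mc F&=\{(\mu,j)\in(\mc N+\Gamma)\times\nn;\ j\leq\tfrac32\lfloor\mu-\nu_0\rfloor\}.
\end{align*}
The main result is Theorem 1.1 of Guillarmou--Hassell \cite{GH}. The space $M^2_{k,\sca}$ and the notation are recalled in Section~\ref{space}.

\begin{theo}\label{main}
For $0<k\leq k_0$, the kernel of $R(k)$ is conormal to the lifted diagonal of $M^2_{k,\sca}$ and polyhomogeneous at its boundary. More precisely, $R(k)\in\Psi^{-2,(-2,0,0),\mc R}(M,\tilde\Omega_b^{1/2})$ with
\[
\mc R_{\zf}=\mc E,\qquad \mc R_{\bfo}=\mc E-2,\qquad \mc R_{\lbo}=\mc R_{\rbo}=\mc F-1,\qquad \mc R_{\sca}=\nn\times\{0\},
\]
and with empty index sets at $\lb$, $\rb$ and $\bfa$.
\end{theo}

\begin{remark}
These index sets lie inside those of \cite{GH}. In the asymptotically Euclidean case $\Gamma=\nn$. At $m\geq1$ orders above the leading term, \cite{GH} allows logarithmic powers up to $(m+1)^2/4$ at $\zf,\bfo$ and up to $(m+2)^2/4$ at $\lbo,\rbo$. Ours are at most $\lfloor(3m-1)/2\rfloor$ and $\lfloor3m/2\rfloor$. In the general case the bounds of \cite{GH} concern the terms less than one order above the leading one. These must be the pure powers $0$ at $\zf$, $-2$ at $\bfo$, and $\nu_j-1$ at $\lbo,\rbo$, as they are here.
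\end{remark}

Let $\Pi$ be the spectral projection of $P$ onto $(0,\infty)$, let $P_>=P\Pi$, and let $T=dP_>^{-1/2}$ be the Riesz transform. We also prove the two other theorems of \cite{GH}.

\begin{theo}\label{R1}
Suppose that $V\equiv0$ and that $M$ has one end. If $\nu_1\geq n/2$, then $T$ is bounded on $L^p$ for all $1<p<\infty$. If $\nu_1<n/2$, then $T$ is bounded on $L^p$ exactly when $1<p<n/(n/2-\nu_1)$.
\end{theo}

\begin{theo}\label{R2}
If $V\not\equiv0$, or if $M$ has several ends, then $T$ is bounded on $L^p$ exactly when $1<p<n$.
\end{theo}

The proof of Theorem~\ref{main} in \cite{GH} builds a parametrix on a space due to Melrose and S\'a Barreto. It inverts a model at each face, using the b-calculus, and checks that the models match. The error is removed by a Neumann series, which requires a composition theorem proved on a triple space. The extensions by Guillarmou--Sher \cite{GS}, Kottke--Rochon \cite{KR} and Grieser--Talebi--Vertman \cite{GTV} follow the same plan.

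A second line of work, based on Vasy's uniform estimates \cite{Va}, studies the resolvent applied to a fixed function, with the spectral parameter on the spectrum. Hintz \cite{Hi} and Sussman \cite{Su} expand it by solving two model problems in alternation, in the manner of the compound expansions of Maz'ya--Nazarov--Plamenevskii \cite{MNP}. This gives asymptotics in one space variable, but does not describe the kernel.

We borrow that alternation, in Proposition~\ref{neck}. Our observation is that it yields the whole kernel when the source point is carried along as a parameter, in two different ways. Kernels never have to be composed or matched, and all dimensions and cross-sections are treated together. The index sets are read off afterwards from the equation.

For the Riesz transform, the earlier results are those of Li \cite{Li} for exact cones and Carron--Coulhon--Hassell \cite{CCH} for Euclidean ends. Carron \cite{Ca} and He \cite{He}, among others, have since treated the Laplacian under weaker geometric hypotheses, and Devyver \cite{De} has treated potentials by heat kernel methods. The splitting of $T$ into a local part and two Hardy-type parts is familiar from \cite{Li,Ca}. The role of nonconstant solutions of $Pv=0$ is known from \cite{CCH,GH}. Unlike \cite{GH}, we do not use Li's theorem. Beyond textbook analysis we quote only Bakry's theorem on the local Riesz transform, which is needed at high energy.

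\section{Preliminaries}

\subsection{The cylindrical operator}
We arrange that $0<x\leq1$ on $M^\circ$, and put $r=1/x$ and $\kappa=kr$. Points of $M$ are written $z$, or $(x,y)$ in the collar, and primes refer to the second variable of a kernel. Fix $0<c<\min(1/4,k_0)$ so that the collar contains $\{x\leq2c\}$. Fix a smooth function $\chi$ equal to $1$ on $[0,c]$ and to $0$ on $[2c,\infty)$.

The metric $g_b=x^2g$ has asymptotically cylindrical ends, hence bounded geometry. As in \cite{GH} we work with
\[
L_k=r^{\nu_0+2}(P+k^2)r^{-\nu_0}=\Delta_{g_b}+q+\kappa^2,\qquad q\in C^\infty(M),\quad q|_Y=\nu_0^2 .
\]
In the collar,
\begin{equation}\label{collar}
L_k=\hat L_k+xW,\qquad \hat L_k=-(r\pl_r)^2+A^2+\kappa^2,
\end{equation}
where $W$ is a second order operator in $x\pl_x,\pl_y$ with coefficients smooth up to $x=0$. We also regard $\hat L_k$ as an operator on the whole cone $(0,\infty)\times Y$.

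A \emph{b-derivative} is $k\pl_k$, or a smooth vector field on $M$ tangent to $Y$, acting in $z$ or $z'$. \emph{A bound written with $O(\cdot)$ is understood to hold after any number of b-derivatives}, including those in parameters. The symbol $\lesssim$ denotes a plain inequality up to a constant.

\begin{lem}\label{inv}
Let $|\sigma|<\nu_0$, $N\geq0$ and $0\leq k\leq k_0$.

(i) If $F$ is smooth and $|F|\leq r^\sigma(1+\kappa)^{-N}$, then $L_ku=F$ has exactly one solution $u=L_k^{-1}F$ with $|u|\lesssim r^\sigma$. It satisfies $|u|\lesssim r^\sigma(1+\kappa)^{-N}$, uniformly in $k$.

(ii) If $F=O(r^\sigma(1+\kappa)^{-\infty})$, possibly with parameters, then so is $u$.

The same holds for $\hat L_k$ on the cone, with $\sigma=0$ and any $k\geq0$.
\end{lem}

\begin{proof}
Suppose that $L_ku=0$ and $|u|\lesssim r^\sigma$. Then $v=r^{-\nu_0}u$ tends to zero and $(P+k^2)v=0$. If $k=0$, then $v=0$ by \eqref{hyp}. If $k>0$, comparison with $e^{-kr/2}$ near infinity shows that $v\in L^2$, so $v=0$ by the choice of $k_0$.

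For existence, take the weight $\Phi=r^\sigma(1+\theta\kappa^2)^{-N/2}$, with $\theta>0$ small. By \eqref{collar}, there are $c_1,r_1>0$ independent of $k$ such that
\[
\Phi^{-1}L_k\Phi\geq\nu_0^2-\sigma^2-Cx+(1-C\theta)\kappa^2\geq c_1\qquad\text{for }r\geq r_1 .
\]
Hence, for real $u$,
\begin{equation}\label{max}
|L_ku|\geq c_1|u|\quad\text{at any interior maximum of $|u|/\Phi$ in }\{r>r_1\}.
\end{equation}
We claim that $\sup|u|/\Phi\lesssim\sup|L_ku|/\Phi$ for functions on $\{r\leq\rho\}$ vanishing at $r=\rho$, uniformly in $k$ and in large $\rho$. If not, there are $\rho_i\to\infty$, $k_i\to k_*$ and $u_i$ with $\sup|u_i|/\Phi_i=1$ and $\sup|L_{k_i}u_i|/\Phi_i\to0$. By \eqref{max} the maxima are eventually attained in $\{r\leq r_1\}$. Interior elliptic estimates then give a nonzero limit $u$ with $L_{k_*}u=0$ and $|u|\leq r^\sigma$, which we have excluded. So the Dirichlet problems on $\{r\leq\rho\}$ are solvable with a uniform bound, and letting $\rho\to\infty$ gives (i).

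On the cone, \eqref{max} holds everywhere, so existence follows at once by exhaustion. Uniqueness follows from \eqref{max} with the weight $r^{\nu_0/2}+r^{-\nu_0/2}$.

For (ii), difference quotients show that $u$ is smooth in the parameters. The only nonzero commutator is $[k\pl_k,L_k]=2\kappa^2$, so (i) bounds all parameter derivatives by induction. Interior estimates for $L_0u=F-\kappa^2u$ on balls of fixed $g_b$-radius then bound the derivatives in $z$.
\end{proof}

We say that a function \emph{has an expansion} as $\rho\to0$ if, for every $s$, it is a finite sum of terms $\rho^\mu(\log\rho)^j\phi(y)$ plus $O(\rho^s)$. When there are parameters, the coefficients and remainders must be uniform in them. We shall use the following fact about polynomials in a variable $\tau$, with coefficients in $C^\infty(Y)$:
\begin{equation}\label{ind}
\parbox{0.8\textwidth}{$A^2-(\mu+\pl_\tau)^2$ has a right inverse which raises degrees by at most one, and its kernel is $\ker(A-|\mu|)$, in degree $0$.}
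\end{equation}
Indeed, on the complement of $\ker(A-|\mu|)$ the operator $A^2-\mu^2$ is invertible and $\pl_\tau$ is nilpotent. On $\ker(A-|\mu|)$ we have $-\pl_\tau(2\mu+\pl_\tau)$, with $\mu\neq0$.

The next lemma is classical and goes back to Kondrat'ev.

\begin{lem}\label{ode}
Let $B=B_0+\rho W$ on $(0,c]\times Y$, where $B_0=-(\rho\pl_\rho)^2+A^2$ and $W$ is as in \eqref{collar}, uniformly in any parameters. If $v=O(\rho^{-C})$ and $Bv$ has an expansion, then so does $v$. If the least exponent $\mu$ of $v$ is smaller than all those of $Bv$, then the leading term of $v$ is $\rho^\mu\phi$ with $A\phi=|\mu|\phi$.
\end{lem}

\begin{proof}
Suppose that $v$ is a finite sum plus $O(\rho^{s-1})$, where we may assume that $|s|\notin\mc N$. Then $B_0v$ is a finite sum plus $O(\rho^s)$. By \eqref{ind} we can subtract a finite sum from $v$ to get $\tilde v=O(\rho^{-C'})$ with $F=B_0\tilde v=O(\rho^s)$. Expand in eigenfunctions of $A$, so that $(\nu^2-(\rho\pl_\rho)^2)\tilde v_l=F_l$, where $\nu$ is the $l$th eigenvalue.

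For the finitely many modes with $\nu\leq|C'|+|s|+1$, variation of constants shows that $\tilde v_l$ is a combination of $\rho^{\pm\nu}$ plus $O(\rho^s)$. For the others, comparison with $\rho^s$ plus a small multiple of $\rho^{-\nu}$ gives
\[
\rho^{-s}|\tilde v_l|\lesssim|\tilde v_l(c)|+\sup\rho^{-s}|F_l|,
\]
and the right side decreases rapidly in $l$. The same applies to derivatives in $\rho\pl_\rho$ and in the parameters. We have gained one order, and can iterate. The last assertion follows from \eqref{ind}.
\end{proof}

\subsection{The blown-up space}\label{space}
The space $M^2_{k,b}$ is obtained from $[0,k_0]\times M^2$ by blowing up $\{k=x=x'=0\}$ and then the three corners of codimension two. Its faces over $k=0$ have defining functions
\[
\rho_{\bfo}=k+x+x',\quad \rho_{\lbo}=\frac{k+x}{\rho_{\bfo}},\quad \rho_{\rbo}=\frac{k+x'}{\rho_{\bfo}},\quad \rho_{\zf}=\frac{k}{\rho_{\bfo}\rho_{\lbo}\rho_{\rbo}} .
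\]
The other faces $\lb,\rb,\bfa$ are those where $\kappa+\kappa'=\infty$. The b-derivatives generate the vector fields tangent to all the faces. Blowing up the intersection of the lifted diagonal with $\bfa$ gives $M^2_{k,\sca}$ and the new face $\sca$.

Near the diagonal we describe $z$ by coordinates $w$ centred at $z'$. We take $w=(\log(r/r'),y-y')$ in the collar and $w=z-z'$ in interior charts. Put
\[
\hbar=(1+\kappa'^2)^{-1/2}.
\]
Near the diagonal $\hbar$ defines $\bfa$, and $Z=w/\hbar$ is a linear coordinate on the fibres of $\sca$.

Let $\rho_1,\dots,\rho_m$ be local defining functions at a corner, let $D_i=\rho_i\pl_{\rho_i}$, and let $E_i$ be index sets. Put $p_i^s=\prod(D_i-\mu)$, the product being over $(\mu,j)\in E_i$ with $\mu\leq s$. A function $u$ is \emph{polyhomogeneous} if $p_1^s\cdots p_m^su=O((\rho_1\cdots\rho_m)^s)$ for all $s$. It then has an expansion at each face, with coefficients and remainders polyhomogeneous at the others. The following converse is also standard (see \cite{Me,Ma}), and we prove it in the appendix.

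\begin{lem}\label{faces}
Suppose that, for some $C$, we have $u=O((\rho_1\cdots\rho_m)^{-C})$ and $p_i^su=O(\rho_i^s\prod_{l\neq i}\rho_l^{-C})$ for all $i$ and $s$. Then $u$ is polyhomogeneous.
\end{lem}

The class $\Psi^{-2,(-2,0,0),\mc R}$ consists of sums of two half-density kernels on $M^2_{k,\sca}$. One is supported near the lifted diagonal, and is $\rho_{\bfo}^{-2}$ times a distribution conormal to it, of order $-2$, smoothly up to the boundary. The other is polyhomogeneous with index family $\mc R$. Orders at $\sca$ are normalised so that the identity, which is a smooth multiple of $\hbar^{-n}\delta(Z)\,|dg_b\,dg_b'\,dk/k|^{1/2}$, has order $0$.

\subsection{Strategy}
Let $Q$ be the kernel of $L_k^{-1}$ with respect to $dg_b$. The kernel of $R(k)$ is $(rr')^{-\nu_0}Q$ with respect to $dg$, and is $rr'Q\,|dg_b\,dg_b'\,dk/k|^{1/2}$ as a half-density. We shall prove that $Q=G+U$, with the following properties.

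\smallskip
(G) $G$ is a finite sum of terms
\[
\hbar^{2-n}K(\hbar,z',w,w/\hbar),\qquad K(\hbar,z',w,Z)=(2\pi)^{-n}\int e^{iZ\cdot\zeta}\,t(\hbar,z',w,\zeta)\,d\zeta .
\]
Here $t$ is a classical symbol of order $-2$ in $\zeta$, smooth in $(\hbar,z',w)\in[0,1]\times M\times\rr^n$, and supported where $z'$ lies in one chart and $w$ is small.

(U) $U$ is polyhomogeneous on $M^2_{k,b}$, with index set $\mc E$ at $\zf,\bfo$ and $\mc F$ at $\lbo,\rbo$. It vanishes to infinite order at $\lb,\rb,\bfa$.
\smallskip

This implies Theorem~\ref{main}. Indeed, $K$ is conormal at $Z=0$ and Schwartz away from it, and $1/(rr')=\rho_{\bfo}^2\rho_{\lbo}\rho_{\rbo}\rho_{\bfa}^2\rho_{\lb}\rho_{\rb}$.

\section{Resolvent kernel}

\subsection{Singularity at the diagonal}
This step is local. Since $\hbar^2\kappa^2=(1-\hbar^2)(r/r')^2$, we have
\[
\hbar^2L_k=\hbar^2\Delta_{g_b}+(r/r')^2+\hbar^2\big(q-(r/r')^2\big).
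\]
In the variable $w$ this is an elliptic semiclassical operator, with coefficients smooth in $(z',w)$ up to $x'=0$. So the usual parametrix applies, and we recall it.

Conjugation by $e^{iw\cdot\zeta/\hbar}$ gives $B_0+\hbar B_1+\hbar^2B_2$. Here $B_0=|\zeta|^2_{g_b}+(r/r')^2$, and $B_j$ is a differential operator in $w$ whose coefficients have degree $2-j$ in $\zeta$. The symbols
\[
t_{-1}=0,\qquad t_0=1/B_0,\qquad t_j=-(B_1t_{j-1}+B_2t_{j-2})/B_0
\]
have order $-2-j$. Let $t$ be an asymptotic sum of $\sum\hbar^jt_j$. Cut it off near $w=0$, divide by the density of $dg_b$ at $w=0$, and sum over a finite partition of unity in $z'\in M$. We obtain a kernel $G$ satisfying (G), with
\[
L_kG(\cdot,z')=\delta_{z'}-f(\cdot,z').
\]
The error $f$ is smooth in $(\hbar,z',w)$ and vanishes to infinite order at $\hbar=0$. It is supported where $w$ is small, so that $1/2\leq r/r'\leq2$ on its support.

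Let $\mc A$ be the space of functions of $(k,z,z')$ which are $O((1+\kappa+\kappa')^{-\infty})$. Then $f\in\mc A$. By Lemma~\ref{inv}, the operator $L_k^{-1}$, acting in $z$, preserves $\mc A$. Hence
\[
Q=G+U,\qquad U=L_k^{-1}f\in\mc A .
\]
In particular $U$ vanishes to infinite order at $\lb,\rb,\bfa$.

\subsection{Two necks}
When $1\ll r'\ll1/k$, the source $f(\cdot,z')$ lies between two long cylinders, $1\ll r\ll r'$ and $r'\ll r\ll1/k$. We let the length of one of them tend to infinity, and treat the length of the other as a parameter. Accordingly we replace $(k,z')$ by $(\eps,\lambda)$, with $\eps<c^2$, in two ways:
\[
\begin{array}{c|cc|cc|cc|cc}
&\eps&\lambda&\xi&\eta&a_1&a_2&\text{inner face}&\text{outer face}\\ \hline
\text{(I)}&x'+k&(\kappa',y')&x&\eps r&1&\kappa'/(1+\kappa')&\rbo&\bfo\\
\text{(II)}&\kappa'&z'&r'/r&\kappa&x'&1&\zf&\lbo
\end{array}
\]
Derivatives in $\lambda$ mean $\kappa'\pl_{\kappa'},\pl_{y'}$ in case (I), and b-derivatives in case (II). In both cases
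\[
\xi\eta=\eps,\qquad x=a_1\xi,\qquad\kappa=a_2\eta .
\]
The functions $a_1,a_2\in(0,1]$ depend only on $\lambda$, and all $\lambda$-derivatives of $\log a_i$ are bounded. From now on the two cases are treated together.

The set $\{\eps<c^2\}$ is a neighbourhood of the inner and outer faces. The formulas of Section~\ref{space} show that it is covered by three regions:
\begin{itemize}
\item the \emph{inner region} $\xi\geq c$, with variables $(\eps,z,\lambda)$, where $\eps$ defines the inner face;
\item the \emph{neck} $\xi,\eta\leq2c$, with variables $(\xi,\eta,y,\lambda)$, where $\eta$ defines the inner face and $\xi$ the outer face;
\item the \emph{outer region} $\eta\geq c$, with variables $(\eps,\eta,y,\lambda)$, where $\eps$ defines the outer face.
\end{itemize}
Write $\hat L=-(\eta\pl_\eta)^2+A^2+a_2^2\eta^2$. Then
\begin{equation}\label{models}
L_k=L_0+a_2^2\eta^2,\qquad\text{and}\qquad L_k=\hat L+a_1\xi W\ \text{ for }\xi\leq2c .
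\end{equation}
The operator $L_0$ does not depend on $\eps$ in the variable $z$, and $\hat L$ does not depend on $\eps$ in the variables $(\eta,y)$.

Let $\mc P^{\alpha,\beta}$ be the space of functions which have expansions in $\eps$ in the inner and outer regions and are polyhomogeneous in $(\xi,\eta)$ in the neck, with exponents $\geq\alpha$ at the outer face and $\geq\beta$ at the inner face. Logarithms are allowed at every order. All estimates are to be uniform in the remaining variables, with rapid decrease in $\kappa+\kappa'$. No expansion in $\lambda$ is required. Note that
\[
\mc P^{s,s}=\eps^s\mc P^{0,0}\subset\eps^{s-1}\mc A .
\]

The source $f$ vanishes in the neck. It is supported in the outer region in case (I), where $x'=\eps/(1+\kappa')$ and $r/r'=\eta/(1+\kappa')$. It is supported in the inner region in case (II). In both cases it is smooth in $\eps$, so $f\in\mc P^{0,0}$.

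\subsection{Existence of the expansions}

\begin{prop}\label{neck}
In both cases $U\in\mc P^{0,0}$.
\end{prop}

\begin{proof}
We show that for every $F\in\mc P^{0,0}$ there is $u\in\mc P^{0,0}$ with
\begin{equation}\label{gain}
F-L_ku\in\mc P^{1/4,1/4}.
\end{equation}

\emph{Inner step.} Consider one of the finitely many terms $\eps^\beta(\log\eps)^jF_1(z,\lambda)$ with $\beta<1/4$ in the expansion of $F$ at the inner face. The coefficient $F_1$ is bounded for $\xi\geq c$. Since $\eta=\eps/\xi$, it has an expansion as $\xi\to0$ with exponents $\geq-\beta$.

Apply Lemma~\ref{inv} with $k=0$, taking $\sigma=0$ for $(1-\chi(\xi))F_1$ and $\sigma=1/3$ for $\chi(\xi)F_1$. Since $\xi^{-1}=a_1r$, this gives $u_1=L_0^{-1}F_1=O(1+\xi^{-1/3})$, uniformly in $\lambda$. By Lemma~\ref{ode}, $u_1$ has an expansion as $\xi\to0$. Its exponents are $\geq-\beta$, because $1/3<\nu_0$. Thus
\[
\chi(\eta)\,\eps^\beta(\log\eps)^ju_1\in\mc P^{0,0}.
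\]
By \eqref{models}, $L_k$ maps this function to $\chi(\eta)\eps^\beta(\log\eps)^jF_1$ modulo $\mc P^{0,2}$. (The commutator with $\chi(\eta)$ vanishes near the inner face.) After removing all these terms we may assume that $F\in\mc P^{0,1/4}$.

\emph{Outer step.} Now consider a term $\eps^\alpha(\log\eps)^jF_2(\eta,y,\lambda)$ with $\alpha<1/4$ at the outer face. The coefficient $F_2$ decreases rapidly in $\kappa$, and has an expansion as $\eta\to0$ with exponents $\geq1/4-\alpha>0$. Let $u_2=\hat L^{-1}F_2$ be the bounded solution given by Lemma~\ref{inv}. It decreases rapidly in $\kappa$, and by Lemma~\ref{ode} it has an expansion with exponents $\geq1/4-\alpha$. Thus
\[
\chi(\xi)\,\eps^\alpha(\log\eps)^ju_2\in\mc P^{0,1/4}.
\]
By \eqref{models}, $L_k$ maps this function to $\chi(\xi)\eps^\alpha(\log\eps)^jF_2$ modulo $\mc P^{1,1/4}$. Removing these terms proves \eqref{gain}.

Since $\eps$ commutes with $L_k$, we can iterate \eqref{gain}, starting from $f$. For every $s$ we get $u\in\mc P^{0,0}$ with $f-L_ku\in\eps^s\mc A$. Lemma~\ref{inv} then gives $U-u\in\eps^s\mc A$, which proves the proposition.
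\end{proof}

\subsection{Index sets}\label{index}
Fix $\lambda$, and write the expansions of $U$ at the inner face, at the outer face and at their intersection as
\[
\sum\eps^\beta(\log\eps)^ju_{\beta j}(z),\qquad \sum\eps^\alpha(\log\eps)^jv_{\alpha j}(\eta,y),\qquad \sum\xi^\alpha\eta^\beta U_{\alpha\beta}.
\]
Here $U_{\alpha\beta}$ is a polynomial in $\log\xi,\log\eta$ with coefficients in $C^\infty(Y)$. Let $d(\alpha,\beta)$ be its total degree, with $\deg0=-\infty$. Inserting these expansions in $L_kU=f$ gives three rules, which trace every term back to the source.

\smallskip
(a) \emph{If $u_{\beta j}\neq0$, then either we are in case {\rm(II)} with $\beta\in\nn$ and $j=0$, or $d(\beta'-\nu,\beta')\geq j$ for some $\beta'\in\beta-2\nn$ and $\nu\in\mc N$.}

Take the least $\beta'\in\beta-2\nn$ with $u_{\beta'j}\neq0$. Since $L_k=L_0+a_2^2\eps^2\xi^{-2}$, the function $L_0u_{\beta'j}$ is the corresponding coefficient of $f$. This vanishes unless the first alternative holds. A nonzero solution of $L_0u=0$ is unbounded by Lemma~\ref{inv}, so its leading term is $\xi^{-\nu}\phi$ by Lemma~\ref{ode}. This puts the monomial $(\log\eps)^j\phi$ into $U_{\beta'-\nu,\beta'}$, viewed as a polynomial in $\log\eps,\log\xi$.

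\smallskip
(b) \emph{If $v_{\alpha j}\neq0$, then either we are in case {\rm(I)} with $\alpha\in\nn$ and $j=0$, or $d(\alpha',\alpha'-\nu)\geq j$ for some $\alpha'\in\alpha-\nn$ and $\nu\in\mc N$.}

The proof is the same, since $L_k-\hat L$ has a Taylor series in positive integer powers of $\eps$.

\smallskip
(c) \emph{If $d=d(\alpha,\beta)\geq0$, then either one of $d(\alpha,\beta-2)$ and $d(\alpha-m,\beta)$, with $m\geq1$ an integer, is at least $d-1$, or else $|\alpha-\beta|\in\mc N$ and both $u_{\beta d}$ and $v_{\alpha d}$ are nonzero.}

View $U_{\alpha\beta}$ as a polynomial in $\log\eps$ and $\tau=\log\eta$. As $f$ vanishes in the neck, $(A^2-(\beta-\alpha+\pl_\tau)^2)U_{\alpha\beta}$ is a combination of derivatives of $U_{\alpha,\beta-2}$ and the $U_{\alpha-m,\beta}$. Suppose that these all have degree less than $d-1$. Then by \eqref{ind} the top degree part of $U_{\alpha\beta}$ is $(\log\eps)^d\phi$, with $A\phi=|\alpha-\beta|\phi$. This term occurs in both $u_{\beta d}$ and $v_{\alpha d}$.

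\smallskip
Let $(S_1,S_2)=(\Gamma,\mc N+\Gamma)$ in case (I) and $(S_1,S_2)=(\mc N+\Gamma,\Gamma)$ in case (II). Let $\alpha_0=\min S_1$ and $\beta_0=\min S_2$. Note that $S_1+\mc N\subset S_2$ and $S_2+\mc N\subset S_1$. We claim that
\begin{equation}\label{deg}
U_{\alpha\beta}\neq0\ \Longrightarrow\ (\alpha,\beta)\in S_1\times S_2\ \text{ and }\ d(\alpha,\beta)\leq\lfloor\alpha-\alpha_0\rfloor+\Big\lfloor\frac{\beta-\beta_0}2\Big\rfloor .
\end{equation}
We use induction on $\alpha+\beta$, which ranges over a discrete set bounded below. Under the first alternative of (c), the claim follows from the inductive hypothesis.

Under the second, suppose that $\alpha\in\beta+\mc N$, and apply (a) to $u_{\beta d}$. Either $\beta\in S_2$ and $d=0$, or $d\leq d(\beta'-\nu,\beta')$ with $\beta'\in\beta-2\nn$ and $\beta'-\nu<\alpha$. In the latter case the inductive hypothesis gives $\beta\in S_2$ and the bound on $d$, since that bound is monotone in $\alpha$ and $\beta$. In both cases $\alpha\in S_2+\mc N\subset S_1$. If instead $\beta\in\alpha+\mc N$, we apply (b) in the same way. This proves \eqref{deg}.

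Now combine \eqref{deg} with (a) and (b). Apart from the pure integer powers at $\zf$ and $\bfo$ coming from $f$, we find
\begin{align*}
u_{\beta j}\neq0&\ \Longrightarrow\ \beta\in S_2,\quad j\leq\lfloor\beta-\nu_0-\alpha_0\rfloor+\lfloor(\beta-\beta_0)/2\rfloor,\\
v_{\alpha j}\neq0&\ \Longrightarrow\ \alpha\in S_1,\quad j\leq\lfloor\alpha-\alpha_0\rfloor+\lfloor(\alpha-\nu_0-\beta_0)/2\rfloor .
\end{align*}
At $\lbo$ and $\rbo$, an exponent $\mu$ therefore lies in $\mc N+\Gamma$ and has $j\leq\frac32\lfloor\mu-\nu_0\rfloor$. At $\zf$ and $\bfo$ it lies in $\Gamma$ and has $j\leq3\mu/2-\nu_0\leq(3\mu-1)/2$. So the index sets are contained in $\mc F$ and $\mc E$ respectively.

\begin{proof}[Proof of Theorem~\ref{main}]
Cases (I) and (II) together give an expansion of $U$ at each of $\rbo,\bfo,\zf,\lbo$, with the stated index set. The remainders are uniform up to the other faces, with at worst a fixed power loss. At $\lb,\rb,\bfa$ we have rapid decrease. Lemma~\ref{faces} now gives (U), and (G) holds by construction.
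\end{proof}

\section{Riesz transform}

Put $\gamma_*=\min(1,\nu_1-\nu_0)$ in the setting of Theorem~\ref{R1}, and $\gamma_*=0$ in that of Theorem~\ref{R2}. We must show that $T$ is bounded on $L^p$ for $1<p<p_*=n/(1-\gamma_*)$, and for no other $p$ when $p_*<\infty$. We start from
\[
P_>^{-1/2}=\frac2\pi\int_0^\infty R(k)\Pi\,dk .
\]
The eigenfunctions with negative eigenvalue decay exponentially, with their derivatives, by the comparison used in Lemma~\ref{inv}. So $\Pi$ is bounded on every $L^p$, and we may omit it for $k\leq k_0$.

\subsection{Low energy}
Write $R_G$ and $R_U$ for the kernels $(rr')^{-\nu_0}G$ and $(rr')^{-\nu_0}U$, and put $\bar r=\max(r,r')$. Since $\rho_{\lbo}\rho_{\rbo}\leq(1+k\bar r)\min(r,r')/\bar r$, property (U) gives
\begin{equation}\label{RU}
R_U=O\big(\bar r^{\,2-n}(1+k\bar r)^{-\infty}\big).
\end{equation}

\begin{lem}\label{grad}
If $\gamma=0$ or $0<\gamma<\gamma_*$, then for every $N$
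\[
|d_zR_U|_g\lesssim r^{-1}(r/\bar r)^\gamma\,\bar r^{\,2-n}(1+k\bar r)^{-N}.
\]
\end{lem}

\begin{proof}
By \eqref{RU} we may assume that $\gamma>0$ and $r\leq r'$, so that $V\equiv0$ and $Y$ is connected. We use the variables of case (I), in which $r/r'=\eta/(1+\kappa')$. If $\eta\geq c^2$, the bound follows from \eqref{RU}. Otherwise (U) gives
\[
U=\eps^{\nu_0}u(z,\lambda)+O\big(\eta^{\nu_0+\gamma}(1+\kappa')^{-\infty}\big),\qquad L_0u=0,\quad u=O(r^{\nu_0}).
\]
The function $r^{-\nu_0}u$ is bounded and harmonic in $z$. By Lemma~\ref{ode} it tends to a constant at infinity, so it is constant by the maximum principle. The first term therefore does not contribute to $d_zR_U$, and the second gives the stated bound.
\end{proof}

Integrate this bound over $0<k\leq k_0$, and identify $L^p(dg)$ with $L^p(dg_b)$ through multiplication by $r^{n/p}$. The kernel of $\int_0^{k_0}dR_U\,dk$ is then bounded by a constant times
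\[
(r'/r)^{n-n/p}\ \text{ for }r\geq r',\qquad (r/r')^{n/p-1+\gamma}\ \text{ for }r\leq r' .
\]
If $1<p<p_*$, both exponents are positive for a suitable $\gamma$, and Schur's test gives boundedness on $L^p$.

The kernel $G$ is pseudodifferential in $w$, with symbol $\hbar^2t(\hbar,z',w,\hbar\zeta)$. The $\zeta$-derivatives of order $l$ of this symbol are $O((1+kr'+|\zeta|)^{-2-l})$. Hence $r'\int_0^{k_0}G\,dk$ is a pseudodifferential operator of order $-1$, uniformly in charts of fixed $g_b$-size. On each chart $r$ is comparable to a constant, and the powers of $r$ cancel in $\int_0^{k_0}dR_G\,dk$. This operator is thus locally a uniform family of operators of order $0$, with symbols in $S^0_{1,0}$. Such operators are bounded on $L^p$ for $1<p<\infty$ \cite[Ch.~VI, \S5]{St}, and the charts have bounded overlap. So the low energy part of $T$ is bounded for $1<p<p_*$.

\subsection{High energy}
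We first show that, for $1<p<\infty$,
\begin{equation}\label{res}
\|R(k)\Pi\|_{L^p\to L^p}\lesssim k^{-2}\qquad\text{for all }k>0 .
\end{equation}
For $k\leq k_0$, we have $\int|R_G|\,dg\lesssim r'^2\hbar^2\leq k^{-2}$, and $\int|R_U|\,dg\lesssim k^{-2}$ by \eqref{RU}. The kernel of $R(k)$ is symmetric, so Schur's test applies.

For $\operatorname{Re}k^2>0$, the operator $S=(\Delta_g+k^2)^{-1}$ has norm at most $1/\operatorname{Re}k^2$ on $L^p$, and $VS$ is compact. So $R(k)=S(1+VS)^{-1}$ satisfies \eqref{res} for large $k$. By the analytic Fredholm theorem it is meromorphic in $k^2$ as an operator on $L^p$, and by analytic continuation it agrees with the $L^2$ resolvent. Since $R(k)\Pi$ has no poles on $L^2$, it has none on $L^p$. This proves \eqref{res}.

Bakry's theorem \cite{Ba} states that $d(\Delta_g+1)^{-1/2}$ is bounded on $L^p$, $1<p<\infty$, on any complete manifold with Ricci curvature bounded below. It follows that $d(\Delta_g+1+k^2)^{-1}$ is bounded on $L^p$ uniformly in $k\geq0$. Now
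\[
dR(k)\Pi=d(\Delta_g+1+k^2)^{-1}\Pi+d(\Delta_g+1+k^2)^{-1}(1-V)R(k)\Pi .
\]
The integral of the first term over $k\geq k_0$ differs from $\frac\pi2d(\Delta_g+1)^{-1/2}\Pi$ by a bounded operator. The second term is integrable in norm by \eqref{res}. Hence $T$ is bounded on $L^p$ for $1<p<p_*$.

\subsection{Sharpness}
For $\psi\in C_c^\infty(M^\circ)$ we have $P_>^{-1/2}\psi\in L^2$, since its low energy part is $O(r^{1-n})$ by \eqref{RU}.

\begin{lem}\label{obs}
Let $Pv=0$ and $v=O(r^\gamma)$, with $0\leq\gamma<1$, and put $p=n/(1-\gamma)$. If $\psi\in C_c^\infty(M^\circ)$ and $P_>^{-1/2}\psi\in L^{p'}$, then $\langle v,\psi\rangle=0$.
\end{lem}

\begin{proof}
Let $v_\rho=\chi(r/\rho)v$ and $F_\rho=P_>^{1/2}v_\rho=\frac2\pi\int_0^\infty R(k)\Pi Pv_\rho\,dk$. The function $Pv_\rho$ is $O(\rho^{\gamma-2})$ and is supported where $r$ is comparable to $\rho$. Use $R(k)\Pi P=\Pi-k^2R(k)\Pi$ for $k\leq1/\rho$. Then \eqref{res} gives, for $1<s<\infty$,
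\[
\|F_\rho\|_s\lesssim\rho^{-1}\|v_\rho\|_s+\rho\|Pv_\rho\|_s\lesssim\rho^{\gamma-1+n/s}.
\]
As $\rho\to\infty$, $F_\rho$ is therefore bounded in $L^p$ and tends to zero in $L^s$ for $s>p$. So it tends to zero weakly in $L^p$, and
\[
\langle\Pi v_\rho,\psi\rangle=\langle F_\rho,P_>^{-1/2}\psi\rangle\to0 .
\]
If $P\phi=\mu\phi$ with $\phi\in L^2$ and $\mu<0$, then $\langle v_\rho,\phi\rangle=\mu^{-1}\langle Pv_\rho,\phi\rangle\to0$. So the left side tends to $\langle v,\psi\rangle$.
\end{proof}

Such solutions $v$ exist. If $A\phi=\nu\phi$ with $\nu<\nu_0+1$, then $L_0(\chi(x)r^\nu\phi)=O(r^{\nu-1})$. Correcting this error by Lemma~\ref{inv} gives
\[
Pv=0,\qquad v=O(r^{\nu-\nu_0}),\qquad v=r^{\nu-\nu_0}(\phi+o(1)).
\]
Suppose that $\gamma_*<1$. In Theorem~\ref{R1} take $\nu=\nu_1$. In Theorem~\ref{R2} take $\nu=\nu_0$, with $\phi$ the indicator function of one component of $Y$. In each case $v=O(r^{\gamma_*})$ is nonconstant, so $\langle dv,\omega\rangle\neq0$ for some smooth compactly supported $1$-form $\omega$.

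If $T$ were bounded on $L^p$ for some $p\in[p_*,\infty]$, duality would give $P_>^{-1/2}d^*\omega\in L^{p'}\cap L^2\subset L^{p_*'}$. This contradicts Lemma~\ref{obs}.

Finally, suppose that $T$ is bounded on $L^1$, and let $F=P_>^{-1/2}\psi$ with $\psi\in C_c^\infty$. Then $dF\in L^1$ and $F\in L^2$. Integrating $\pl_rF$ inwards from infinity along rays gives $F/r\in L^1$. The scaled Sobolev inequality on dyadic annuli then gives $F\in L^{n/(n-1)}$. By Lemma~\ref{obs} with $\gamma=0$, every bounded solution of $Pv=0$ is orthogonal to every such $\psi$. This is false for the solution with $\phi=1$. Theorems~\ref{R1} and~\ref{R2} are proved. \qed

\section{Appendix: proof of Lemma~\ref{faces}}

We may suppose that $C\geq0$ and that each $\rho_i$ ranges over $(0,1]$. Fix $s$ and put $s'=m(|s|+C)$. For a subset $J\subset\{1,\dots,m\}$, take the geometric mean of the bounds given by the hypothesis for $i\in J$. This gives
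\begin{equation}\label{J}
\Big(\prod_{i\in J}p_i^{s'}\Big)u=O\Big(\prod_{i\in J}\rho_i^{s}\Big)\qquad\text{at the points where $\rho_l=1$ for all $l\notin J$},
\end{equation}
with b-derivatives in all variables. Write $p_i^{s'}=q_i(D_i)\,p_i^s$, where all roots of the polynomial $q_i$ exceed $s$. For a function $\phi$ of one variable, integration from $\rho=1$ gives
\[
\sup\rho^{-s}|\phi|\lesssim\sup\rho^{-s}|q_i(\rho\pl_\rho)\phi|+\sum_{l<\deg q_i}|(\rho\pl_\rho)^l\phi(1)| .
\]
Apply this, in each variable in turn, to $p_1^s\cdots p_m^su$ or to any of its b-derivatives. Every resulting term is bounded by \eqref{J}. \qed

\end{document}
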